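\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{On the Corona Problem for Noncommutative Operator Balls}
\author{Claude}
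\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the corona problem for the algebra of bounded noncommutative (nc) functions on the unit ball of a finite dimensional operator space: the scalar points are dense in the character space if and only if the dimension is one. In higher dimensions the corona is dense in the complement of the scalar ball, and no proper nc subvariety supports all the characters. Thus the corona theorem fails for the noncommutative analytic Toeplitz algebra $\fL_d$, $d\geq2$, although it holds for its commutative quotient, the Drury--Arveson multiplier algebra. Passing to matrix points does not recover the spectrum either: there are noninvertible functions whose values, at all levels, have all their eigenvalues arbitrarily close to $1$. For the row ball we also describe the analytic structure of the character space. We show that $\fL_\infty$ is a completely contractive retract of $\fL_2$, and that every Gleason part of $\fL_d$ is the open unit ball of a Hilbert space.
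\end{abstract}

\maketitle

\section{\textbf{Introduction}}

\subsection{Overview}

The classification of algebras of bounded noncommutative (nc) functions proceeds through their finite dimensional representations \cite{SSS18,SSS20,SS23,SS24,SSSS26}. For the algebra generated by the polynomials on a nc operator ball $\bD_Q$, Sampat and Shalit identified the completely contractive ones with the points of the closed ball. For $H^\infty(\bD_Q)$ they singled out the unknown structure of the representation spaces as the obstacle to further progress \cite[Section 5]{SS23}. The basic question about these spaces is the corona problem: is every representation, or at least every character, a limit of point evaluations?

In one variable the answer for characters is Carleson's theorem \cite{Car62}. The central case in several variables is the row ball $\fB_d$, where $H^\infty(\fB_d)$ is the noncommutative analytic Toeplitz algebra $\fL_d$ of Popescu \cite{Pop95} and Davidson and Pitts \cite{DP98,DP99}. Here the known results point towards a positive answer. Davidson and Pitts showed that only point evaluations lie over the open ball \cite{DP98}. Costea, Sawyer and Wick proved the corona theorem for the Drury--Arveson multiplier algebra \cite{CSW11}, which is the quotient of $\fL_d$ by its weak-$*$ closed commutator ideal. One-sided corona theorems, which assume a norm bound from below at all matrix levels, hold on very general nc domains \cite{AM15,BMV18}. For other balls, the fibers of the representation spaces were studied in \cite{SS24}, and Scherer, Shalit, Shamovich and Suryawanshi gave an example with non-singleton fibers \cite{SSSS26}. An extra character over an interior point would be a corona point, but this cannot occur for the row ball. To our knowledge, the problem for $\fL_d$ has remained open.

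We show that the corona theorem fails for $\fL_d$, and for every other nc operator ball, as soon as $d\geq2$. The new characters come from matrix points that make an excursion from a scalar point near the boundary to the origin and back. In the limit, bounded nc functions can detect the whole excursion, while its two halves cease to contribute to the product rule. The excursion then behaves like a new scalar variable. For the row ball, we show that such variables always assemble into Hilbert balls.

\subsection{Definitions and notation}

We follow the notation of \cite{SS23}, and refer to \cite{KVV14} for nc function theory. Throughout, $\cU$ is a fixed free ultrafilter on $\bN$, and $\rho$ denotes the spectral radius.

\subsubsection{\textbf{NC operator balls}}
Let $\bM^d=\sqcup_n M_n^d$. Given linearly independent Hilbert space operators $Q_1,\dots,Q_d$, put
\[
\bD_Q=\Big\{X\in\bM^d:\Big\|\sum_j Q_j\otimes X_j\Big\|<1\Big\},\qquad \bD_Q(n)=\bD_Q\cap M_n^d .
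\]
Each level is bounded, open and convex, and $\bD_Q$ is closed under direct sums and compressions. Examples are the row ball $\fB_d=\{X:\|\sum X_jX_j^*\|<1\}$ and the nc polydisk $\fD_d=\{X:\max\|X_j\|<1\}$.

\subsubsection{\textbf{NC function algebras}}
A nc function is a graded function that respects direct sums and similarities. The bounded nc functions on $\bD_Q$ form an operator algebra $H^\infty(\bD_Q)$, with coordinate functions $Z_1,\dots,Z_d$. We evaluate them also at tuples similar to points of $\bD_Q$. A \emph{subvariety} $\fV$ is the common zero set of a family of such functions, and $I(\fV)$ is the ideal of functions vanishing on $\fV$. We use two known facts.
\begin{itemize}
\item[(F1)] Every $f\in H^\infty(\bD_Q)$ has a power series $\sum_w \hat f(w)Z^w$ whose homogeneous expansion converges to $f$ at every point of $\bD_Q$ \cite[Theorem 7.21]{KVV14}.
\item[(F2)] Every bounded nc function on a subvariety extends to an element of $H^\infty(\bD_Q)$ with the same norm (\cite[Corollary 3.4]{BMV18}; see \cite[Section 4.2]{SS23}).
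\end{itemize}

\subsubsection{\textbf{Analytic Toeplitz algebras}}
For a Hilbert space $K$, let $\cF(K)=\oplus_{n\geq0}K^{\otimes n}$, and let $\fL_K$ be the commutant of the right creation operators $R_k\xi=\xi\otimes k$. We write $\fL_d$ and $\fL_\infty$ when $K=\bC^d$ and $K=\ell^2$. Then $\fL_d=H^\infty(\fB_d)$ completely isometrically \cite{SSS18}, and $\|\hat f\|_{\ell^2}\leq\|f\|$. An element of $\fL_\infty$ is the same as a bounded nc function on $\bigcup_N\fB_N$, where tuples are padded with zeros. It extends by continuity to infinite rows of matrices of norm less than one.

\subsubsection{\textbf{Representations and the corona}}
Let $\Rep_n^{cc}(H^\infty(\bD_Q))$ be the space of unital completely contractive homomorphisms into $M_n$, with the pointwise topology. We identify $X\in\bD_Q(n)$ with the evaluation $\Phi_X$. For $n=1$ we obtain the character space $\cM_Q$. The \emph{corona} is the complement in $\cM_Q$ of the closure of $\bD_Q(1)$. The \emph{Gleason part} of a character $\chi$ is the set of characters $\psi$ with $\|\chi-\psi\|<2$.

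\subsection{Main results}

The main result is Theorem \ref{thm:main}. We describe it together with the other results, in the order in which they are proved.

\subsubsection{\textbf{Section \ref{sec:row}}}
We begin with the row ball, where the construction is explicit. Theorem \ref{thm:retract} gives completely contractive homomorphisms $\fL_\infty\to\fL_d\to\fL_\infty$ whose composition is the identity, for every $d\geq2$. This puts a punctured infinite dimensional ball inside the corona of $\fL_d$.

\subsubsection{\textbf{Section \ref{sec:paths}}}
The Fock space estimate used for the row ball is not available in general. We replace it with estimates for higher order difference-differential operators that depend only on convexity and on (F2).

\subsubsection{\textbf{Section \ref{sec:corona}}}
In Theorem \ref{thm:main} we prove that $\bD_Q(1)$ is dense in $\cM_Q$ if and only if $d=1$. Moreover, when $d\geq2$:
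\begin{enumerate}
\item The corona is dense in $\cM_Q\setminus\bD_Q(1)$.
\item For every proper subvariety $\fV$, some character does not vanish on $I(\fV)$.
\item For every $n$, $\bD_Q(n)$ is not dense in $\Rep^{cc}_n(H^\infty(\bD_Q))$.
\end{enumerate}

\subsubsection{\textbf{Section \ref{sec:spectrum}}}
Jury, Martin and Shamovich showed that the spectrum of a rational element of $\fL_d$ is determined by its values at matrix points \cite{JMS21}. Theorem \ref{thm:spectrum} shows that this fails for bounded nc functions, on every ball with $d\geq2$.

\subsubsection{\textbf{Section \ref{sec:parts}}}
By the embedding theorem of Wermer \cite{Wer60} and Hoffman \cite{Hof62}, every Gleason part of $H^\infty(\bD)$ is a point or a disk. Theorem \ref{thm:parts} is its counterpart for $\fL_d$: every part is a Hilbert ball, whose dimension may be infinite.

\subsubsection{\textbf{Section \ref{sec:concluding}}}
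We draw a consequence for commutator ideals and state what remains open.

\section{\textbf{The NC Unit Row Ball as a Test Case}}\label{sec:row}

\subsection{Sums localized at the boundary}

The following two lemmas will be used for all balls. The first is a standard construction with peak functions.

\begin{lemma}\label{lem:bumps}
Let $\eta_n>0$. Every sequence in $\bD$ that converges to $1$ has a subsequence $(x_n)$ for which there are $b_n\in H^\infty(\bD)$ such that:
\begin{enumerate}
\item $\sum_n|b_n|\leq1$ on $\bD$, and $b_n(\zeta)\to0$ as $\zeta\to1$ for each $n$.
\item $b_k(x_n)=0$ for $k\neq n$, while $c_n:=b_n(x_n)\in[1/2,1]$ and $c_n\to1$.
\item $\|b_kb_n\|_\infty\leq\eta_n$ for $k<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\epsilon_n=2^{-n-2}$ and $\delta_n=\min\{\eta_n,\epsilon_n/(2n)\}$. We inductively choose $x_n$, decreasing sets $U_n\subseteq\bD$, and functions
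\[
a_n(\zeta)=\Big(\frac{1+\zeta}2\Big)^{M_n}\Big(\frac{1-\zeta}2\Big)^{t_n},\qquad M_n\in\bN,\quad t_n>0 .
\]
Let $U_1=\bD$. For $n>1$, let $U_n=\{\zeta\in\bD:|1-\zeta|<r_n\}$, with $r_n<1/n$ so small that $|a_k|\leq\delta_n$ on $U_n$ for $k<n$. Choose $M_n$ so that the first factor of $a_n$ has modulus at most $\delta_n$ off $U_n$. Choose $x_n$ so close to $1$ that this factor has modulus greater than $1-\epsilon_n$ at $x_n$, and that $x_n$ has pseudohyperbolic distance at least $1-\delta_n$ from $x_1,\dots,x_{n-1}$. Finally, choose $t_n$ so small that $|a_n(x_n)|>1-\epsilon_n$.

Note that $(n-1)\delta_n+\sum_{k>n}\delta_k\leq\epsilon_n$. Considering the largest $n$ with $\zeta\in U_n$, we get $\sum_k(1-\epsilon_k)|a_k(\zeta)|\leq1$. The same inequality shows that the Blaschke product $\Theta_n$ with zeros $\{x_k\}_{k\neq n}$ satisfies $|\Theta_n(x_n)|\geq1-\epsilon_n$. Take $b_n$ to be a suitable unimodular multiple of $(1-\epsilon_n)a_n\Theta_n$.
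\end{proof}

\begin{lemma}\label{lem:sums}
Let $u$ be a linear form with $\|u(X)\|<1$ on $\bD_Q$, and put $B_n=b_n(u)$. Let $p_n$ be rows over $H^\infty(\bD_Q)$, of a common finite length, with $\|p_n\|\leq C$. For $i\in\{0,1\}$, the series $\sum_nB_np_nB_{n+i}$ converges pointwise on $\bD_Q$, and its partial sums have norm at most $C$.
\end{lemma}

\begin{proof}
By the matrix valued von Neumann inequality, $(B_n(X))_n$ is both a contractive row and a contractive column. A partial sum is the product of such a row, the matrix $\diag(p_n(X))$, and an ampliation of such a column. Taking traces gives $\sum\|B_n(X)\|^2<\infty$, so the series converges absolutely.
\end{proof}

\subsection{$\fL_\infty$ is a retract of $\fL_d$}

\begin{theorem}\label{thm:retract}
Let $2\leq d<\infty$. There are unital completely contractive homomorphisms $\iota:\fL_\infty\to\fL_d$ and $\Pi:\fL_d\to\fL_\infty$ with $\Pi\circ\iota=\operatorname{id}$. For every $\lambda\in\ell^2$ with $0<\|\lambda\|<1$, the character $\Phi_\lambda\circ\Pi$ lies in the corona of $\fL_d$.
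\end{theorem}

\begin{proof}
Take $x_n\in(0,1)$ and $b_n$ as in Lemma \ref{lem:bumps}. Put $s_n=(1-x_n^2)^{1/2}$ and $B_n=b_n(Z_1)$.

\medskip
\textbf{Step 1: the map $\Pi$.}
For $T\in\fB_N(m)$, define $X=X^{(n)}(T)$ on $\bC^{N+1}\otimes\bC^m$ by
\[
X_1=x_nE_{00}+\sum_{j=2}^NE_{j,j-1},\qquad X_2=E_{10}+s_n\sum_{j=1}^NE_{0j}\otimes T_j,
\]
and $X_j=0$ for $j>2$. Here $E_{ij}$, $0\leq i,j\leq N$, are matrix units. Choose $0<\theta<1$ such that $T'=(\theta^{-j}T_j)_j$ still lies in $\fB_N$. Put $Y=Y^{(n)}=SXS^{-1}$, where $S=\diag(1,\theta,\dots,\theta^N)$. With $P=I-E_{00}$, we compute
\begin{equation}\label{eq:defect}
I-\sum_jY_jY_j^*=s_n^2E_{00}\otimes\Big(I-\sum_jT_j'T_j'^*\Big)+(1-\theta^2)P .
\end{equation}
Hence $Y\in\fB_d$. The block $f(X)_{00}=f(Y)_{00}$ is a nc function of $T$. It does not change when $T$ is padded with zeros, as one checks for polynomials and then by (F1) in general. Therefore
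\[
\Pi(f)(T)=\lim_{n\to\cU}f\big(X^{(n)}(T)\big)_{00}
\]
defines a unital complete contraction $\fL_d\to\fL_\infty$.

\medskip
\textbf{Step 2: $\Pi$ is multiplicative.}
Fix $T$. It suffices to prove that $E_{00}f(Y^{(n)})P\to0$ for all $f\in\fL_d$. For a polynomial this expression is $O(s_n)$. Telescoping \eqref{eq:defect} gives $\sum_wY^wP(Y^w)^*\leq(1-\theta^2)^{-1}I$, and hence
\[
\|f(Y^{(n)})P\|\leq(1-\theta^2)^{-1/2}\|\hat f\|_{\ell^2},\quad\forall\, n\in\bN .
\]
The claim follows by approximating $\hat f$ in $\ell^2$ by finitely supported sequences.

\medskip
\textbf{Step 3: the map $\iota$.}
For $j\geq1$, define
\[
p_{n,j}=s_n(1-x_nZ_1)^{-1}Z_2Z_1^{j-1}Z_2,\qquad V_j=\sum_nB_np_{n,j}B_n .
\]
For $W\in\fB_d$ we have $W_2W_2^*\leq I-W_1W_1^*$, so $(W_1^{j-1}W_2)_j$ is a row contraction. Also, if $\mu(\zeta)=(\zeta-x_n)/(1-x_n\zeta)$, then
\[
s_n^2(I-x_nW_1)^{-1}(I-W_1W_1^*)(I-x_nW_1^*)^{-1}=I-\mu(W_1)\mu(W_1)^*\leq I .
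\]
Thus $(p_{n,j})_j$ is a row contraction. By Lemma \ref{lem:sums}, so is $V=(V_j)_j$. Since $V(0)=0$, the Schwarz lemma gives $\|V(W)\|\leq\|W\|<1$ in the row norms. Hence $\iota(g)=g\circ V$ is a unital completely contractive homomorphism.

At $X=X^{(n)}(T)$, the projection $E_{00}$ reduces $X_1$, and
\[
E_{00}X_2X_1^{j-1}X_2=s_nE_{00}\otimes T_j,
\]
where $T_j=0$ for $j>N$. It follows that $E_{00}V_j(X)=c_n^2E_{00}\otimes T_j$. So $V(X)$ is block triangular, and $g(V(X))_{00}=g(c_n^2T)\to g(T)$. This proves that $\Pi\circ\iota=\operatorname{id}$.

\medskip
\textbf{Step 4: corona points.}
The character $\chi=\Phi_\lambda\circ\Pi$ satisfies $\chi(Z)=(1,0,\dots,0)$ and $\chi(V_j)=\lambda_j$. On the other hand, for $z\in\fB_d(1)$,
\[
|V_j(z)|\leq\sum_n|b_n(z_1)|^2s_n\frac{1-|z_1|^2}{|1-x_nz_1|}\leq2\sum_ns_n|b_n(z_1)|^2 .
\]
This tends to $0$ as $z_1\to1$, by Lemma \ref{lem:bumps}(1) and because $s_n\to0$. Therefore $\chi$ is not a limit of scalar points unless $\lambda=0$.
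\end{proof}

\begin{corollary}
The algebras $\fL_d$, $2\leq d\leq\infty$, are completely contractive retracts of one another. The multiplier algebra of every separable irreducible complete Pick space is a complete quotient of $\fL_2$.
\end{corollary}

\begin{proof}
Each $\fL_d$ is clearly a retract of $\fL_\infty$. Each such multiplier algebra is a complete quotient of $\fL_\infty$, by \cite{AM00,DP98a}.
\end{proof}

\section{\textbf{Paths in NC Operator Balls}}\label{sec:paths}

\subsection{Path functionals}

A \emph{path} of length $k$ is a sequence $\gamma=(y_0,v_1,y_1,\dots,v_k,y_k)$ with vertices $y_i\in\bD_Q(1)$ and directions $v_i\in\bC^d$. Let $J_\gamma\in M_{k+1}^d$ be the bidiagonal tuple with diagonal $y_0,\dots,y_k$ and superdiagonal $v_1,\dots,v_k$. A diagonal similarity shrinks the superdiagonal and moves $J_\gamma$ into $\bD_Q$. We may therefore define
\[
\gamma(f)=f(J_\gamma)_{0,k},\quad\forall f\in H^\infty(\bD_Q).
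\]
This is a higher order difference-differential operator in the sense of \cite[Chapter 3]{KVV14}. It is continuous under pointwise convergence on $\bD_Q$.

The matrix $f(J_\gamma)$ is upper triangular, and its $(i,j)$ entry is $\gamma_{[i,j]}(f)$, where $\gamma_{[i,j]}$ is the subpath from position $i$ to position $j$. This is clear for polynomials and follows in general from (F1). We obtain the Leibniz rule
\begin{equation}\label{eq:Leibniz}
\gamma(fg)=\sum_{i=0}^k\gamma_{[0,i]}(f)\,\gamma_{[i,k]}(g).
\end{equation}
If all vertices are $0$ and the directions are the standard basis vectors $e_{w_1},\dots,e_{w_k}$, then $\gamma(f)=\hat f(w_1\cdots w_k)$.

An \emph{edge} is a path of length one. An edge $\alpha$ is \emph{admissible} if $J_\alpha\in\bD_Q(2)$.

\begin{lemma}\label{lem:bound}
If $\gamma$ has length $k$ and all its edges are admissible, then $|\gamma(f)|\leq2^k\|f\|$.
\end{lemma}

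\begin{proof}
Replacing all odd numbered directions by $0$ turns $J_\gamma$ into a direct sum of points of $\bD_Q$. The same holds for the even numbered ones. The midpoint $J'$ of these two tuples lies in $\bD_Q$, and is $J_\gamma$ with its superdiagonal halved. By a diagonal similarity, $f(J')_{0,k}=2^{-k}\gamma(f)$.
\end{proof}

\subsection{Norming an edge}

Admissible edges may become very short near the boundary, at a rate that depends on the ball. The next lemma lets us avoid computing this rate. It is here that the assumption $d\geq2$ enters.

\begin{lemma}\label{lem:edge}
Let $d\geq2$ and $0\neq z\in\bD_Q(1)$. There are admissible edges $\alpha=(z,v,0)$ and $\beta=(0,v',z)$, and functions $g,h\in H^\infty(\bD_Q)$ of norm at most $2$, such that $g$ and $h$ vanish at both $z$ and $0$, and $\alpha(g)=\beta(h)=1$.
\end{lemma}

\begin{proof}
Complete $z$ to a basis $z,q,\dots$ of $\bC^d$, with dual basis of linear forms $\ell_1,\dots,\ell_d$. Let
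\[
\tau=\sup\{|t|:(z,sz+tq,0)\text{ is admissible for some }s\in\bC\}.
\]
Since $\bD_Q(2)$ is open and bounded, $0<\tau<\infty$. Let $\fV$ be the subvariety defined by
\[
\ell_1^2=\ell_1,\qquad\ell_1\ell_2=\ell_2,\qquad\ell_2\ell_1=0,\qquad\ell_j=0\quad(j\geq3).
\]
If $X\in\fV$, then with respect to the range of $\ell_1(X)$ and its orthogonal complement,
\[
\ell_1(X)=\begin{bmatrix}I&S\\0&0\end{bmatrix},\qquad\ell_2(X)=\begin{bmatrix}0&T\\0&0\end{bmatrix}.
\]
Compress $X$ to the span of unit vectors $\xi$ and $\eta$ taken from the two summands. The result is $J_\alpha$ for an admissible edge $\alpha$ with $t=\langle T\eta,\xi\rangle$. Hence $\|\ell_2(X)\|\leq\tau$ on $\fV$. By (F2) there is $G\in H^\infty(\bD_Q)$ with $\|G\|\leq\tau$ and $G=\ell_2$ on $\fV$.

Choose an admissible $\alpha=(z,sz+tq,0)$ with $|t|\geq\tau/2$. Then $J_\alpha\in\fV$, so $G(J_\alpha)=\left[\begin{smallmatrix}0&t\\0&0\end{smallmatrix}\right]$. Take $g=G/t$.

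For $\beta$ and $h$, argue in the same way with the relations $\ell_2\ell_1=\ell_2$ and $\ell_1\ell_2=0$, decomposing along the kernel of $\ell_1(X)$ and its orthogonal complement.
\end{proof}

\subsection{Excursions}\label{subsec:excursions}

Let $d\geq2$, and let $z_n\in\bD_Q(1)$ converge to a point $p\in\partial\bD_Q(1)$. Choose a linear form $u$ with $u(p)=1$ and $|u|<1$ on $\bD_Q(1)$. Contractive functionals on an operator space are completely contractive, so $\|u(X)\|<1$ on $\bD_Q$.

Pass to a subsequence such that $z_n\neq0$ and Lemma \ref{lem:bumps} holds for $x_n=u(z_n)$. Let $\alpha_n,\beta_n,g_n,h_n$ be given by Lemma \ref{lem:edge} for $z_n$, and set
\[
B_n=b_n(u),\qquad G_n=B_ng_n,\qquad H_n=h_nB_n .
\]
The functions $G_k$ and $H_k$ vanish at $0$ and at every $z_n$. Since $g_k(0)=h_k(0)=0$, the Leibniz rule gives
\begin{equation}\label{eq:dual}
\alpha_n(G_k)=\beta_n(H_k)=c_n\delta_{kn}.
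\end{equation}

Let $0\neq F\in H^\infty(\bD_Q)$, and let $w$ be a shortest word with $\hat F(w)\neq0$, say of length $r\geq0$. Let $\omega$ be the path with all vertices $0$ and directions $te_{w_1},\dots,te_{w_r}$, where $t>0$ is small enough for its edges to be admissible. Rescale $F$ so that $\omega(F)=1$. Every proper subpath of $\omega$ annihilates $F$.

The concatenation $\alpha_n\omega\beta_m$ is an \emph{excursion} from $z_n$ to $z_m$. We write
\[
[n_0,\dots,n_k]=(\alpha_{n_0}\omega\beta_{n_1})(\alpha_{n_1}\omega\beta_{n_2})\cdots(\alpha_{n_{k-1}}\omega\beta_{n_k}),
\]
and $[n_0]$ for the single vertex $z_{n_0}$. By Lemma \ref{lem:bound},
\begin{equation}\label{eq:growth}
\big|[n_0,\dots,n_k](f)\big|\leq2^{(r+2)k}\|f\| .
\end{equation}
Finally, we have
\begin{equation}\label{eq:value}
[n,m](G_kFH_l)=c_nc_m\delta_{kn}\delta_{lm}.
\end{equation}
Indeed, expand the left hand side by the Leibniz rule. In a nonzero term, $G_k$ and $H_l$ each receive at least one edge. Then $F$ receives a subpath of $\omega$, which must be all of $\omega$. The only remaining term is $\alpha_n(G_k)\beta_m(H_l)$, and \eqref{eq:dual} applies.

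\section{\textbf{The Corona of a NC Operator Ball}}\label{sec:corona}

To build a character from excursions, we must remove the terms in \eqref{eq:Leibniz} that cut an excursion in the middle. We do this by comparing an excursion that returns to its starting point with one that ends at a new point. The part of the path after the cut cannot tell these two apart.

\subsection{A cancellation lemma}

For $k\geq1$, define $D:\ell^\infty(\bN^{k+1})\to\ell^\infty(\bN^k)$ by
\[
(DA)(n_0,\dots,n_{k-1})=A(n_0,\dots,n_{k-1},n_{k-1})-\lim_{m\to\cU}A(n_0,\dots,n_{k-1},m).
\]
For $k\geq0$ and $A\in\ell^\infty(\bN^{k+1})$, put $L_k(A)=\lim_{n_0\to\cU}(D^kA)(n_0)$. Clearly $\|L_k\|\leq2^k$.

\begin{lemma}\label{lem:cancel}
Let $A'$ and $A''$ be bounded functions of the indicated variables.
\begin{enumerate}
\item If $A=A'(n_0,\dots,n_j)A''(n_j,\dots,n_k)$, then $L_k(A)=L_j(A')L_{k-j}(A'')$.
\item If $A=A'(n_0,\dots,n_j)A''(n_{j+1},\dots,n_k)$ with $0\leq j<k$, then $L_k(A)=0$.
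\end{enumerate}
\end{lemma}

\begin{proof}
Each $D$ is a difference of two unital homomorphisms. Expanding, $L_j$ is a signed sum of $2^j$ characters of $\ell^\infty(\bN^{j+1})$. For $a\in\ell^\infty(\bN)$, each of them takes the value $\lim_\cU a$ on the function $a(n_j)$. Hence
\begin{equation}\label{eq:module}
L_j\big(A'\cdot a(n_j)\big)=L_j(A')\lim_\cU a .
\end{equation}
In case (1), $D^{k-j}A=A'\cdot a(n_j)$ with $a=D^{k-j}A''$. In case (2), $D^{k-j}A=A'\cdot(a(n_j)-\lim_\cU a)$ with $a=D^{k-j-1}A''$. Both claims now follow from \eqref{eq:module}.
\end{proof}

\subsection{Analytic disks of characters}

\begin{proposition}\label{prop:disk}
Let $d\geq2$, let $z_n\in\bD_Q(1)$ converge to a boundary point, and let $0\neq F\in H^\infty(\bD_Q)$. There exist $f\in H^\infty(\bD_Q)$, vanishing wherever $F$ vanishes, and a norm analytic map $\lambda\mapsto\chi_\lambda$ from a disk about $0$ into $\cM_Q$, such that $\chi_0$ is a cluster point of $(\Phi_{z_n})$ and
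\[
\chi_\lambda(f)=\lambda+O(\lambda^2).
\]
\end{proposition}

\begin{proof}
With the notation of Section \ref{subsec:excursions}, define
\[
\phi_k(g)=L_k\big((n_0,\dots,n_k)\mapsto[n_0,\dots,n_k](g)\big),\quad\forall g\in H^\infty(\bD_Q).
\]
Then $\phi_0=\lim_\cU\Phi_{z_n}$ and $\phi_k(1)=0$ for $k\geq1$. By \eqref{eq:growth}, $\|\phi_k\|\leq2^{(r+3)k}$.

Expand $[n_0,\dots,n_k](gh)$ by \eqref{eq:Leibniz}. The cut at the vertex $z_{n_j}$ contributes
\[
[n_0,\dots,n_j](g)\,[n_j,\dots,n_k](h).
\]
Every other cut is at a vertex $0$ between some $z_{n_j}$ and $z_{n_{j+1}}$. The subpath before such a cut depends only on $n_0,\dots,n_j$, and the subpath after it depends only on $n_{j+1},\dots,n_k$. Lemma \ref{lem:cancel} therefore gives
\[
\phi_k(gh)=\sum_{j=0}^k\phi_j(g)\phi_{k-j}(h).
\]
Consequently, $\chi_\lambda=\sum_k\lambda^k\phi_k$ is a character whenever $|\lambda|<2^{-r-3}$.

Now put
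\begin{equation}\label{eq:f}
f=\sum_kG_kFH_k=\sum_kB_k(g_kFh_k)B_k .
\end{equation}
By Lemma \ref{lem:sums}, $f\in H^\infty(\bD_Q)$, and $f$ clearly vanishes wherever $F$ does. Since $f(z_n)=0$ for all $n$, we have $\phi_0(f)=0$. By \eqref{eq:value}, $[n,m](f)=c_n^2\delta_{nm}$. Hence $\phi_1(f)=\lim_\cU c_n^2=1$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $\bD_Q\subset\bM^d$ be a nc operator ball. Then $\bD_Q(1)$ is dense in $\cM_Q$ if and only if $d=1$. Moreover, if $d\geq2$, the following hold:
\begin{enumerate}
\item The corona is dense in $\cM_Q\setminus\bD_Q(1)$.
\item For every subvariety $\fV\neq\bD_Q$, some character does not vanish on $I(\fV)$.
\item For every $n\in\bN$, $\bD_Q(n)$ is not dense in $\Rep_n^{cc}(H^\infty(\bD_Q))$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $d=1$, then $H^\infty(\bD_Q)=H^\infty(\bD)$ after rescaling, by von Neumann's inequality, and density is Carleson's theorem. Assume that $d\geq2$.

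For (2), apply Proposition \ref{prop:disk} with $0\neq F\in I(\fV)$. Then $f\in I(\fV)$, and $\chi_\lambda(f)\neq0$ for all small $\lambda\neq0$.

For (3), let $F$ be a nonzero polynomial identity of $M_n$. Then $f$ is annihilated by every representation in the closure of $\bD_Q(n)$, but not by $\chi_\lambda(\cdot)I_n$. The case $n=1$ completes the proof of the first assertion.

For (1), it suffices to approximate a character $\chi\notin\bD_Q(1)$ that lies in the closure of $\bD_Q(1)$. The point $p=\chi(Z)$ is on the boundary, since otherwise $\chi=\Phi_p$. Given $f_1,\dots,f_l\in H^\infty(\bD_Q)$ and $\epsilon>0$, choose $z_n\to p$ with $|f_i(z_n)-\chi(f_i)|<\epsilon/2$ for all $i$ and $n$. Apply Proposition \ref{prop:disk} to this sequence and $F=Z_1Z_2-Z_2Z_1$. For small $\lambda\neq0$, the character $\chi_\lambda$ is in the corona and satisfies $|\chi_\lambda(f_i)-\chi(f_i)|<\epsilon$ for all $i$.
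\end{proof}

\section{\textbf{Spectra Vs. Eigenvalues at Matrix Points}}\label{sec:spectrum}

One might hope that the matrix points, taken at all levels together, at least determine the spectrum of a single function. For $d=1$ this is elementary. For $d\geq2$ it is false.

\begin{theorem}\label{thm:spectrum}
Let $d\geq2$ and $\epsilon>0$. There is $f\in H^\infty(\bD_Q)$ with $\|f\|\leq16$ such that $1-f$ is not invertible in $H^\infty(\bD_Q)$, and yet
\[
\rho(f(X))\leq\epsilon,\quad\forall X\in\bD_Q .
\]
\end{theorem}

\begin{proof}
Fix $0<\theta<\min\{1,\epsilon/32\}$. Carry out the construction of Section \ref{subsec:excursions} with $F=1$, so that $r=0$, and with $\eta_n=\theta^{n+1}4^{-n}$ in Lemma \ref{lem:bumps}. Put $p_n=g_nh_{n+1}$ and
\[
q=\sum_nG_nH_{n+1}=\sum_nB_np_nB_{n+1}.
\]
By Lemma \ref{lem:sums}, $\|q\|\leq4$.

We first bound $\rho(q)$ from below. The path $[1,2,\dots,k+1]$ has length $2k$. All $G_n$ and $H_n$ vanish at its vertices, so its subpaths of length $0$ or $1$ annihilate $q$. By the Leibniz rule and \eqref{eq:value},
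\[
[1,2,\dots,k+1](q^k)=\prod_{j=1}^k[j,j+1](q)=\prod_{j=1}^kc_jc_{j+1}.
\]
Since $c_j\to1$, the estimate \eqref{eq:growth} gives $\rho(q)\geq1/4$.

Next we bound $\rho(q(X))$ from above. The $N$th partial sum $q_N$ is the product of the row $(\theta^nB_np_n)_{n\leq N}$ and the column $(\theta^{-m}B_{m+1})_{m\leq N}$. Thus $q_N(X)$ has the same spectral radius as the value at $X$ of the reversed product
\[
\big[\theta^{n-m}B_{m+1}B_np_n\big]_{m,n\leq N}.
\]
The entries with $n=m+1$ form a matrix of norm at most $4\theta$. Any other entry has norm at most $4\theta^{-l}\eta_l=4\theta\cdot4^{-l}$, where $l=\max\{n,m+1\}$. There are at most $2l$ such entries for each $l$, so their norms sum to at most $8\theta\sum_l l4^{-l}<4\theta$. Hence $\rho(q_N(X))\leq8\theta$. The spectral radius is continuous on matrices of a fixed size, so $\rho(q(X))\leq8\theta$.

Choose $\mu$ in the spectrum of $q$ with $|\mu|\geq1/4$, and take $f=q/\mu$.
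\end{proof}

\section{\textbf{Gleason Parts for the NC Unit Row Ball}}\label{sec:parts}

We now return to $\fL_d$ and determine the analytic structure through an arbitrary character. The plan is that of Hoffman's argument for logmodular algebras \cite{Hof62}: prove that representing states are unique, and then analyze invariant subspaces. The difference is that neither logarithms nor bounded right multiplications are available here.

\subsection{Uniqueness of representing states}

Let $R_1,\dots,R_d$ be the right creation operators on $\cF=\cF(\bC^d)$. Consider the operator system
\[
\cT=\{T\in B(\cF):R_i^*TR_j=\delta_{ij}T\text{ for all }i,j\}.
\]
It contains $\fL_d$, and $g^*\cT f\subseteq\cT$ for all $f,g\in\fL_d$.

We use Popescu's factorization theorem \cite{Pop95}: every positive invertible $T\in\cT$ equals $a^*a$ for an invertible $a\in\fL_d$. Indeed, for the equivalent inner product $\langle T\cdot,\cdot\rangle$, the tuple $R$ is again a pure row isometry of multiplicity one, and $a$ is the unitary that identifies it with its standard model.

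\begin{lemma}\label{lem:unique}
Every character $\chi$ of $\fL_d$ extends to a unique state $m_\chi$ of $\cT$. If $\|\chi-\psi\|<2$, then $C^{-1}m_\chi\leq m_\psi\leq Cm_\chi$ for some $C$.
\end{lemma}

\begin{proof}
A state extension $m$ exists by the Hahn--Banach theorem. Write $\|f\|_m^2=m(f^*f)$, and note that $\|f-\chi(f)\|_m^2=\|f\|_m^2-|\chi(f)|^2$.

Let $h\in\cT$ be a selfadjoint contraction. For $0<t<1$, factor $1+th=a_t^*a_t$ with $a_t$ invertible in $\fL_d$, and put $y_t=a_t^{-1}$. Then
\[
(1+t)^{-1}\leq|\chi(y_t)|^2\leq\|y_t\|^2\leq(1-t)^{-1}.
\]
Therefore
\begin{equation}\label{eq:small}
|\chi(y_t)|\to1\quad\text{and}\quad\|y_t-\chi(y_t)\|_m\to0\qquad\text{as }t\to0 .
\end{equation}
Let $m'$ be another state extension. By \eqref{eq:small} for $m'$ and the Cauchy--Schwarz inequality, $m'(y_t^*hy_t)\to m'(h)$. Since $y_t^*y_t=1-ty_t^*hy_t$, we get
\[
1=|\chi(a_t)\chi(y_t)|^2\leq m(a_t^*a_t)\,m'(y_t^*y_t)=\big(1+tm(h)\big)\big(1-tm'(h)+o(t)\big).
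\]
Hence $m(h)\geq m'(h)$, and by symmetry $m=m'$.

Suppose now that $\|\chi-\psi\|<2$. We claim that there is $C$ with $\re\psi(f)\leq C\re\chi(f)$ whenever $f\in\fL_d$ and $\re f\geq0$. If not, after scaling there are such $f_n$ with $\re\chi(f_n)\to0$ and $\re\psi(f_n)\to\infty$. The contractions $e^{-f_n}$ then satisfy $|\chi(e^{-f_n})|\to1$ and $\psi(e^{-f_n})\to0$. Composing them with disk automorphisms gives $\|\chi-\psi\|=2$, a contradiction.

Thus the restriction of $Cm_\chi-m_\psi$ to $\fL_d+\fL_d^*$ is positive. Extend it to a positive functional $\nu$ on $\cT$. Then $(m_\psi+\nu)/C$ is a state extending $\chi$, so it equals $m_\chi$. This gives $m_\psi\leq Cm_\chi$, and the other inequality is symmetric.
\end{proof}

\begin{lemma}\label{lem:wandering}
Let $B(\cF)$ act on a Hilbert space by a unital $*$-representation. Let $M$ be a closed $\fL_d$-invariant subspace, let $\psi$ be a character, and put $W=M\ominus(\ker\psi)M$. Then:
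\begin{enumerate}
\item $\langle fk,gl\rangle=m_\psi(g^*f)\langle k,l\rangle$ for all $k,l\in W$ and $f,g\in\fL_d$.
\item $M\ominus\fL_dk$ is $\fL_d$-invariant for every $k\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi\in M$ and $k\in W$ we have $\langle f\xi,k\rangle=\psi(f)\langle\xi,k\rangle$. In particular, the vector state of any unit vector in $W$ extends $\psi$, so it equals $m_\psi$ on $\cT$. Polarization gives (1).

Let $\xi\in M\ominus\fL_dk$, and let $h,a_t,y_t$ be as in the previous proof. Since $\langle\xi,y_tk\rangle=0$,
\[
t\langle h\xi,y_tk\rangle=\langle(1+th)\xi,y_tk\rangle=\langle a_t\xi,k\rangle=\psi(a_t)\langle\xi,k\rangle=0 .
\]
By (1) and \eqref{eq:small}, $y_tk-\psi(y_t)k\to0$ and $|\psi(y_t)|\to1$. Hence $\langle h\xi,k\rangle=0$, and by linearity this holds for every $h\in\cT$. Taking $h=g^*f$ gives $\langle f\xi,gk\rangle=0$, which is (2).
\end{proof}

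\subsection{The embedding theorem}

Let $K$ be a Hilbert space, and let $z\in K$ with $\|z\|<1$. The vector $\kappa_z=\sum_{n\geq0}z^{\otimes n}$ spans a joint eigenspace of the operators $R_k^*$. Hence $\varphi_z(g)=\langle g1,\kappa_z\rangle$ is a character of $\fL_K$, namely evaluation at $\bar z$. By the Schwarz lemma, $\|\varphi_z-\varphi_0\|<2$.

\begin{theorem}\label{thm:parts}
For every character $\chi$ of $\fL_d$ there are a Hilbert space $K$, possibly zero, and a unital completely contractive homomorphism $\Pi_\chi:\fL_d\to\fL_K$, such that
\[
z\longmapsto\varphi_z\circ\Pi_\chi
\]
is a bijection from the open unit ball of $K$ onto the Gleason part of $\chi$, sending $0$ to $\chi$. If $d\geq2$, then $K$ is infinite dimensional for some $\chi$.
\end{theorem}

\begin{proof}
Extend $m_\chi$ to a state of $B(\cF)$, and let $\Omega$ be the cyclic vector of its GNS representation. Put
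\[
J=\ker\chi,\qquad H=\overline{\fL_d\Omega},\qquad H_0=\overline{J\Omega}=H\ominus\bC\Omega,\qquad K=H_0\ominus JH_0 .
\]
From now on $\fL_d$ acts on $H$, and adjoints are taken in $B(H)$.

\medskip
\textbf{Step 1: a Fock space inside $H$.}
By Lemma \ref{lem:wandering}(1), the formula $S_k(f\Omega)=fk$, for $k\in K$, defines operators on $H$ that commute with $\fL_d$ and satisfy $S_l^*S_k=\langle k,l\rangle I$. Let $H_1\subseteq H_0$ be the closed span of their ranges, and put $N=H_0\ominus H_1$. Then
\[
H=\bC\Omega\oplus H_1\oplus N .
\]
The space $H_1$ is clearly invariant, and $N$ is invariant by Lemma \ref{lem:wandering}(2). A vector in $N\ominus JN$ is also orthogonal to $JH_1$, so it lies in $K\subseteq H_1$ and is zero. Thus
\begin{equation}\label{eq:N}
\overline{JN}=N .
\end{equation}
Since $S_k^*\Omega=0$, the closed span $\cG$ of the vectors $S_{k_1}\cdots S_{k_n}\Omega$, $n\geq0$, reduces every $S_k$. We identify $\cG$ with $\cF(K)$ so that $\Omega=1$ and $S_k|_\cG=R_k$.

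\medskip
\textbf{Step 2: the homomorphism.}
Let $f\in\fL_d$. The identity $S_k^*f=fS_k^*$ holds on the range of each $S_l$, and both sides vanish on $N$. So it holds on $H_0$, and $f^*S_k-S_kf^*$ has range in $\bC\Omega$. Also $f^*\Omega\in\bC\Omega$. By induction on $n$, $f^*\cG\subseteq\cG$.

It follows that $\Pi_\chi(f)=P_\cG f|_\cG$ is a unital completely contractive homomorphism. Its values commute with every $R_k$, so they lie in $\fL_K$. We have
\[
\varphi_z(\Pi_\chi(f))=\langle f\Omega,\kappa_z\rangle .
\]
These characters lie in the part of $\chi=\varphi_0\circ\Pi_\chi$. They are distinct because $\fL_d\Omega$ is dense in $H$.

\medskip
\textbf{Step 3: surjectivity.}
Suppose that $\|\psi-\chi\|<2$. By Lemma \ref{lem:unique}, $|\psi(f)|^2\leq m_\psi(f^*f)\leq C\|f\Omega\|^2$. Hence $\psi(f)=\langle f\Omega,\kappa\rangle$ for some $\kappa\in H$, and
\[
\langle f\xi,\kappa\rangle=\psi(f)\langle\xi,\kappa\rangle,\quad\forall\,\xi\in H .
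\]
In particular, $\kappa'=P_N\kappa$ lies in $N\ominus(\ker\psi)N$.

Assume that $\kappa'\neq0$. By Lemmas \ref{lem:unique} and \ref{lem:wandering}(1),
\[
\|f\kappa'\|^2=m_\psi(f^*f)\|\kappa'\|^2\geq C^{-1}|\chi(f)|^2\|\kappa'\|^2 .
\]
So $f\kappa'\mapsto\chi(f)$ defines a bounded functional on $\overline{\fL_d\kappa'}$. Extend it by zero on $N\ominus\fL_d\kappa'$, which is invariant by Lemma \ref{lem:wandering}(2). We obtain a nonzero bounded functional on $N$ that annihilates $JN$, contradicting \eqref{eq:N}. Thus $\kappa\perp N$.

Put $z=P_K\kappa$. For $k\in K$ and $f\in\fL_d$,
\[
\langle S_kf\Omega,\kappa\rangle=\psi(f)\langle k,z\rangle=\langle S_kf\Omega,S_z\kappa\rangle .
\]
Since $\langle\Omega,\kappa\rangle=1$, it follows that $\kappa=\Omega+S_z\kappa$. Taking norms gives $\|\kappa\|^2=1+\|z\|^2\|\kappa\|^2$, so $\|z\|<1$. Hence $\kappa=\sum_nS_z^n\Omega=\kappa_z$, and $\psi=\varphi_z\circ\Pi_\chi$.

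\medskip
\textbf{Step 4: an infinite dimensional part.}
Let $d\geq2$ and $\chi=\Phi_0\circ\Pi$, with $\Pi$ and $V_j$ as in Theorem \ref{thm:retract}. The part of $\chi$ contains every $\Phi_\lambda\circ\Pi$. So, for every $n$, the smooth map $z\mapsto(\varphi_z(\Pi_\chi(V_j)))_{j\leq n}$ sends the ball of $K$ onto a set with nonempty interior in $\bC^n$. This forces $\dim K\geq n$.
\end{proof}

\begin{corollary}
Let $\fV\subseteq\fB_d$ be a subvariety. Every Gleason part of $H^\infty(\fV)$ is parametrized bijectively by the common zero set of a family of Drury--Arveson multipliers on a Hilbert ball.
\end{corollary}

\begin{proof}
By (F2), the characters of $H^\infty(\fV)$ are the characters of $\fL_d$ that annihilate $I(\fV)$, with the same distances. Apply Theorem \ref{thm:parts}, and take the multipliers $\bar z\mapsto\varphi_z(\Pi_\chi(f))$ for $f\in I(\fV)$.
\end{proof}

\section{\textbf{Concluding Remarks}}\label{sec:concluding}

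\subsection{The two commutator ideals}

Take $F=Z_1Z_2-Z_2Z_1$ in \eqref{eq:f}. The partial sums are uniformly bounded and lie in the commutator ideal, but some character does not annihilate their pointwise limit. So for $d\geq2$, the norm closed commutator ideal of $H^\infty(\bD_Q)$ is never closed under bounded pointwise limits.

For the row ball this gap accounts for the entire corona. By \cite{CSW11}, a character of $\fL_d$ lies in the closure of $\fB_d(1)$ exactly when it annihilates the weak-$*$ closed commutator ideal. The quotient by that ideal is the Drury--Arveson multiplier algebra in $d$ variables. By Theorem \ref{thm:retract}, the quotient by the norm closed ideal maps onto the corresponding algebra in infinitely many variables.

\subsection{What remains open}

Our constructions depend on noncommutativity, and they say nothing about the classical corona problem in the ball or the polydisk. Also, the spectral point in Theorem \ref{thm:spectrum} is not produced by a character. We do not know whether, for every character $\chi$ of $\fL_d$ and every $f\in\fL_d$, the number $\chi(f)$ is a limit of eigenvalues of matrices $f(X)$ with $X\in\fB_d$. A positive answer would be a form of the corona theorem compatible with the examples above.

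\begin{thebibliography}{99}

\bibitem{AM00} J. Agler and J.E. McCarthy,
\emph{Complete Nevanlinna--Pick kernels},
J. Funct. Anal. \textbf{175} (2000), 111--124.

\bibitem{AM15} J. Agler and J.E. McCarthy,
\emph{Global holomorphic functions in several noncommuting variables},
Canad. J. Math. \textbf{67} (2015), 241--285.

\bibitem{BMV18} J.A. Ball, G. Marx and V. Vinnikov,
\emph{Interpolation and transfer-function realization for the noncommutative Schur--Agler class},
in Operator Theory in Different Settings and Related Applications, Birkh\"auser, 2018, 23--116.

\bibitem{Car62} L. Carleson,
\emph{Interpolations by bounded analytic functions and the corona problem},
Ann. of Math. \textbf{76} (1962), 547--559.

\bibitem{CSW11} \c{S}. Costea, E.T. Sawyer and B.D. Wick,
\emph{The corona theorem for the Drury--Arveson Hardy space and other holomorphic Besov--Sobolev spaces on the unit ball in $\bC^n$},
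Anal. PDE \textbf{4} (2011), 499--550.

\bibitem{DP98a} K.R. Davidson and D.R. Pitts,
\emph{Nevanlinna--Pick interpolation for non-commutative analytic Toeplitz algebras},
Integral Equations Operator Theory \textbf{31} (1998), 321--337.

\bibitem{DP98} K.R. Davidson and D.R. Pitts,
\emph{The algebraic structure of non-commutative analytic Toeplitz algebras},
Math. Ann. \textbf{311} (1998), 275--303.

\bibitem{DP99} K.R. Davidson and D.R. Pitts,
\emph{Invariant subspaces and hyper-reflexivity for free semigroup algebras},
Proc. Lond. Math. Soc. \textbf{78} (1999), 401--430.

\bibitem{Hof62} K. Hoffman,
\emph{Analytic functions and logmodular Banach algebras},
Acta Math. \textbf{108} (1962), 271--317.

\bibitem{JMS21} M.T. Jury, R.T.W. Martin and E. Shamovich,
\emph{Non-commutative rational functions in the full Fock space},
Trans. Amer. Math. Soc. \textbf{374} (2021), 6727--6749.

\bibitem{KVV14} D.S. Kaliuzhnyi-Verbovetskyi and V. Vinnikov,
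\emph{Foundations of Free Noncommutative Function Theory},
Math. Surveys Monogr. \textbf{199}, Amer. Math. Soc., 2014.

\bibitem{Pop95} G. Popescu,
\emph{Multi-analytic operators on Fock spaces},
Math. Ann. \textbf{303} (1995), 31--46.

\bibitem{SSS18} G. Salomon, O.M. Shalit and E. Shamovich,
\emph{Algebras of bounded noncommutative analytic functions on subvarieties of the noncommutative unit ball},
Trans. Amer. Math. Soc. \textbf{370} (2018), 8639--8690.

\bibitem{SSS20} G. Salomon, O.M. Shalit and E. Shamovich,
\emph{Algebras of noncommutative functions on subvarieties of the noncommutative ball: the bounded and completely bounded isomorphism problem},
J. Funct. Anal. \textbf{278} (2020), 108427.

\bibitem{SS23} J. Sampat and O.M. Shalit,
\emph{On the classification of function algebras on subvarieties of noncommutative operator balls},
arXiv preprint (2023).

\bibitem{SS24} J. Sampat and O.M. Shalit,
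\emph{Weak-$*$ and completely isometric structure of noncommutative function algebras},
arXiv:2411.09372.

\bibitem{SSSS26} M. Scherer, O.M. Shalit, E. Shamovich and M. Suryawanshi,
\emph{Isomorphisms and representations of noncommutative function algebras},
arXiv:2611.09389.

\bibitem{Wer60} J. Wermer,
\emph{Dirichlet algebras},
Duke Math. J. \textbf{27} (1960), 373--381.

\end{thebibliography}

\end{document}
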